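\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cleq}{\trianglelefteq}
\newcommand{\up}{{\uparrow}}
\newcommand{\Age}{\mathsf{Age}}
\newcommand{\pphi}{{\boldsymbol\phi}}
\newcommand{\fraisse}{Fra\"iss\'e }

\begin{document}

\title{On irreducible dividing-lines that do not come from \fraisse classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
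\maketitle

\begin{abstract}
The main theorem of Guingona and Hill's paper on positive local combinatorial dividing-lines identifies the irreducible dividing-lines with those given by indecomposable \fraisse classes. We show that both of its implications fail as stated, and we prove a characterization that replaces it. Our main result embeds $\mathcal P(\omega)/\mathrm{fin}$ in the irreducible dividing-lines so that no line attached to an infinite set is generated by an $\aleph_0$-categorical theory. It follows that completeness cannot be weakened to countable completeness, which answers a question of Guingona and Hill. For classes generated by Ramsey-expandable \fraisse classes, it can.
\end{abstract}

\section{Introduction}\label{S1}

Many dividing-lines are defined by asking whether one formula can represent all the finite structures of some kind. Linear orders give instability, graphs give the independence property, and hypergraphs give its higher-arity versions. Guingona and Hill \cite{GH} placed these examples in an ordering $\cleq$ of complete theories. They called a class of theories \emph{irreducible} if it is a complete prime filter for $\cleq$. Their main theorem states that the irreducible classes are exactly the classes
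\[
\C_\KK=\{T:T_\KK\cleq T\},
\]
where $T_\KK$ is the generic theory of an indecomposable, algebraically trivial \fraisse class $\KK$ in a finite relational language. They also conjectured that their completeness axiom can be weakened, and they asked whether countable completeness is enough.

The classes $\C_\KK$ were studied further by Guingona and Parnes \cite{GP} and by Guingona, Parnes and Scow \cite{GPS}. Meir, Papadopoulos and Touchard \cite{MPT} showed that they are not linearly ordered. The ordering $\cleq$ coincides with Walsberg's local trace definability \cite{W2}. As far as we know, this later work does not revisit the characterization or settle the question about completeness.

We construct theories $T_S$, for $S\subseteq\omega$, each of which generates an irreducible class, and for which $T_S\cleq T_{S'}$ holds exactly when $S\setminus S'$ is finite (Theorem \ref{main}). This has two consequences.
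\begin{itemize}
\item For infinite $S$, the theory $T_S$ is not equivalent to any $\aleph_0$-categorical theory. So continuum many irreducible classes are not of the form $\C_\KK$, however indecomposability is defined.
\item There is a countably complete prime filter class that is not complete. Under Martin's axiom, completeness is needed at every regular cardinal up to $2^{\aleph_0}$.
\end{itemize}
The proof in \cite{GH} breaks down at the assertion, in its Subsection 2.1, that a ``resolved'' picture has a \fraisse class as its age. Being resolved provides many copies of one extension, but it does not amalgamate two different extensions.

What remains true is that each irreducible class is characterized by one relation on a countable set, and indeed by the non-collapse of one pair of limit types (Theorem \ref{char}). We also show that countable completeness does suffice in the Ramsey-expandable setting, and that the converse implication of \cite{GH} fails for the definition of indecomposability given there.

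Our construction starts from Henson's idea of forbidding members of an antichain of finite structures \cite{Hen}. Usually $\cleq$ cannot see such constraints, because one may use a different copy of a vertex in each argument of a relation; this is why forbidden cliques make no difference in \cite{GH}. We prevent this by taking the vertices to be inner nodes of a tree. To analyze pictures we use generalized indiscernibles \cite{Scow}, or equivalently canonical functions \cite{BPT}. Canonical functions on pure trees were studied in \cite{BJP}.

\subsection{Outline of the paper}

\begin{description}
\item[Section \ref{S2}:] We restate $\cleq$ in terms of coding relations, state the main theorem and draw its consequences, and prove the corrected characterization.
\item[Section \ref{S3}:] We construct the theories $T_S$ and prove the main theorem.
\item[Section \ref{S4}:] We return to finite languages, treating Ramsey-expandable classes and the converse implication.
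\item[Section \ref{S5}:] We list what is left open.
\end{description}

\subsection{Notation and conventions}

We follow the definitions in the arXiv version of \cite{GH}. The class $\TT$ consists of the complete, possibly many-sorted theories with an infinite sort, and we identify $T$ with $T^{\mathrm{eq}}$. We write $S\subseteq^*S'$ if $S\setminus S'$ is finite.

\begin{defn}
Let $\pphi$ be a finite list of formulas with variables in one sort. Then $\Age_\pphi(T)$ is the class of structures induced by $\pphi$ on those finite subsets $B$ of this sort, in models of $T$, for which $\mathrm{tp}(B/B_0)$ is non-algebraic whenever $B_0\subsetneq B$. We write $T_1\cleq T_2$ if each $\Age_{\pphi^1}(T_1)$ is contained in some $\Age_{\pphi^2}(T_2)$, and we put $\up T=\{T':T\cleq T'\}$.
\end{defn}

\begin{defn}
A non-empty, upward-closed class $\C\subsetneq\TT$ is a \emph{filter class} if any two of its members have a lower bound in $\C$. It is \emph{prime} if it meets every set of theories all of whose upper bounds lie in $\C$. It is \emph{complete} if every chain in $\C$ has a lower bound in $\C$, and \emph{complete at $\kappa$} if this holds for descending chains $(T_i)_{i<\kappa}$. \emph{Countably complete} means complete at $\omega$. An \emph{irreducible} class is a complete prime filter class.
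\end{defn}

Unless we say otherwise, a \fraisse class has a finite relational language and an infinite generic model.

\section{Irreducible dividing-lines and their characteristic objects}\label{S2}

In Subsection \ref{infra}, we remove the non-algebraicity condition from the definition of $\cleq$ and describe suprema. Subsection \ref{statements} contains the statements of our two theorems, and Subsection \ref{charproof} proves the easier one.

\subsection{Infrastructure}\label{infra}

\begin{defn}
A \emph{picture} of a set $A$ in $T$ is a function $F$ from $A$ to one sort of a model of $T$. It \emph{codes} $R\subseteq A^r$ via a formula $\phi$ if $R=\{\bar a:\ \models\phi(F\bar a)\}$. In this case we say that $T$ codes $R$.
\end{defn}

By compactness, $T$ codes $R$ as soon as a single formula works on every finite subset of $A$. The relations coded by $T$ are closed under Boolean combinations and under substituting arbitrary unary functions for variables. Let $\bigsqcup\mathcal S$ denote the many-sorted disjoint union of a set $\mathcal S$ of theories. The following lemma is routine; compare \cite{W2}.

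\begin{lemma}\label{dict}
\begin{enumerate}
\item $T_1\cleq T_2$ if and only if $T_2$ codes every relation that $T_1$ codes. It suffices to check the $0$-definable relations on the sorts of one model of $T_1$.
\item A relation is coded by $\bigsqcup\mathcal S$ if and only if it is a Boolean combination of relations coded by members of $\mathcal S$. In particular, $\bigsqcup\mathcal S$ is the supremum of $\mathcal S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f$ be any function from a finite set $B$ to a sort. Choose distinct $e_b$ from a non-constant sequence, indexed by $\mathbb Q$, that is indiscernible over $f[B]$. Then $b\mapsto(f(b),e_b)$ is injective and meets the non-algebraicity condition. So, after a dummy coordinate is added, $\Age_\pphi(T)$ consists of all finite pullbacks of $\pphi$. These are the same for all models of $T$, and Item 1 follows by compactness. For Item 2, replace imaginaries by representatives, and recall that a formula of a disjoint union is a Boolean combination of formulas of its parts.
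\end{proof}

\subsection{The main theorem and its consequences}\label{statements}

\begin{thm}\label{main}
There are theories $T_S$, for $S\subseteq\omega$, which eliminate quantifiers in a countable relational language of arity $8$ and have the following properties.
\begin{enumerate}
\item Each class $\up T_S$ is irreducible.
\item $T_S\cleq T_{S'}$ if and only if $S\subseteq^*S'$.
\item If $S$ is infinite, there is no $\aleph_0$-categorical $T$ with $T_S\cleq T\cleq T_\omega$.
\end{enumerate}
In particular, for infinite $S$, the irreducible class $\up T_S$ is not $\C_\KK$ for any \fraisse class $\KK$.
\end{thm}

The proof occupies Section \ref{S3}. We first read off the answer to the question about completeness.

\begin{cor}\label{complete}
Let $\kappa$ be a regular cardinal such that there is a strictly $\subseteq^*$-decreasing sequence $(S_\xi)_{\xi<\kappa}$ of subsets of $\omega$. Then some prime filter class is complete at every regular cardinal other than $\kappa$, but not at $\kappa$. In particular, there is a countably complete prime filter class that is not complete.
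\end{cor}
\begin{proof}
The class $\C=\bigcup_{\xi<\kappa}\up T_{S_\xi}$ is an increasing union of prime filter classes, so it is one. The strictly descending chain $(T_{S_\xi})_{\xi<\kappa}$ has no lower bound in $\C$. Now let $(T_i)_{i<\lambda}$ be a descending chain in $\C$, with $\lambda\ne\kappa$ regular. The least $\xi$ with $T_{S_\xi}\cleq T_i$ is a non-decreasing function of $i$, so it is bounded in $\kappa$. Thus the chain has a lower bound in $\C$. Finally, the hypothesis holds in ZFC for $\kappa=\omega_1$.
\end{proof}

We next describe the objects that do characterize irreducible classes.

\begin{defn}
For ultrafilters $p,q$ on $\omega^r$, let $\C_{p,q}$ be the class of theories that code some $R\in p\setminus q$. Thus $T\notin\C_{p,q}$ if and only if every picture $F$ of $\omega$ in $T$ collapses the pair, in the sense that $\lim_p\mathrm{tp}(F\bar a)=\lim_q\mathrm{tp}(F\bar a)$.
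\end{defn}

\begin{thm}\label{char}
For a class $\C\subsetneq\TT$, the following are equivalent:
\begin{enumerate}
\item $\C$ is irreducible.
\item $\C$ is a prime filter class that is complete at every regular $\kappa\le2^{\aleph_0}$.
\item For some $r$, there are ultrafilters $p,q$ on $\omega^r$ and $R\in p\setminus q$ with $\C=\C_{p,q}=\up\mathrm{Th}(\omega,R)$.
\end{enumerate}
\end{thm}

Together, Theorems \ref{main} and \ref{char} show that there are exactly $2^{\aleph_0}$ irreducible classes.

\begin{rem}
Guingona and Hill proposed the completeness condition in Item 2 and conjectured that even it is stronger than necessary. Read as the assertion that chains shorter than $2^{\aleph_0}$ suffice, this conjecture is independent of ZFC.

Under Martin's axiom, Corollary \ref{complete} applies to every regular $\kappa\le2^{\aleph_0}$, so no cardinal can be omitted. On the other hand, after $\aleph_2$ Cohen reals are added to a model of CH, the ordering of $\omega_2$ is not in the $\sigma$-algebra generated by rectangles \cite{Kun}. Since $\cleq$ is Borel on countable theories, that model has no strictly descending $\omega_2$-chain of them. Every member of a prime filter class lies above a countable member, as we check below. So in that model completeness at $\omega$ and $\omega_1$ yields a minimal member, which is then least.
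\end{rem}

\subsection{Proof of Theorem \ref{char}}\label{charproof}

The implication 1$\implies$2 is trivial. For 3$\implies$1, a class with a least member is a complete filter class. If a Boolean combination of relations separates $p$ from $q$, then one of those relations does, so $\C_{p,q}$ is prime by Lemma \ref{dict}.

For 2$\implies$3, note that a theory is the supremum of its countable reducts. By primality, every member of $\C$ lies above a countable member. List the countable members, up to renaming symbols, as $(T_i)_{i<2^{\aleph_0}}$. Using Item 2, choose a descending chain $(T_i')_{i<2^{\aleph_0}}$ in $\C$ with $T_i'\cleq T_i$. A lower bound for this chain in $\C$ is a least member $T^*$ of $\C$, which we may take to be countable.

Let $P$ be the disjoint union of all countable theories outside $\C$, again up to renaming. By primality $P\notin\C$, and every theory outside $\C$ lies below $P$. Since $T^*\not\cleq P$, some $0$-definable relation $R$ on a sort of a countable model of $T^*$ is not coded by $P$. That sort is infinite, so we identify it with $\omega$. Then $\mathrm{Th}(\omega,R)$ belongs to $\C$ and lies below $T^*$. Hence $\C=\up\mathrm{Th}(\omega,R)$.

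The subsets of $\omega^r$ coded by $P$ form a Boolean algebra that does not contain $R$. By Stone duality, there are ultrafilters $p,q$ that agree on this algebra and have $R\in p\setminus q$. Every member of $\C$ codes $R$, and no theory below $P$ lies in $\C_{p,q}$. So $\C=\C_{p,q}$. \qed

\section{Proof of Theorem \ref{main}}\label{S3}

After defining the theories, we prove that their ages have the Ramsey property (Subsection \ref{ramsey}). We use it first to prove primality (Subsection \ref{primality}), and then to show that pictures must respect the forbidden hypergraphs (Subsection \ref{rigidity}). Subsection \ref{finish} collects the pieces.

\subsection{The theories $T_S$}

A \emph{tree} on a finite set $L$ is a rooted planar binary tree whose leaves are the elements of $L$; we draw the root at the top. A \emph{node} always means an inner node, and $a\wedge b$ is the node at which distinct leaves $a,b$ split. A tree is presented as a structure on $L$ by its left-to-right order and by the relation $a|bc$, which says that $b\wedge c$ is strictly below $a\wedge b$. An infinite tree is a structure whose finite substructures are trees.

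The leaves below a node form its \emph{left cone} and its \emph{right cone}. We write $\nu\prec\nu'$ if $\nu'$ lies in the right cone of $\nu$. A \emph{comb} is a tuple $a_0<\dots<a_k$ with $a_0\wedge a_1\prec a_1\wedge a_2\prec\cdots\prec a_{k-1}\wedge a_k$. Every finite $\prec$-chain arises from a comb in this way.

\begin{defn}
For $k\ge5$, let $G_k$ be the ordered $3$-hypergraph on $\{0,\dots,k\}$ consisting of all triples that contain $0$ and all cyclically consecutive triples of $\{1,\dots,k\}$. Fix distinct numbers $k(n,j)\ge\max(5,n)$ for $j\le n<\omega$, and put $G_{n,j}=G_{k(n,j)}$. A \emph{copy} of $G_k$ is its image under an injection that preserves order and hyperedges. It need not be induced.
\end{defn}

Any two vertices of $G_k$ lie in a hyperedge. Moreover, $G_k$ contains no copy of $G_{k'}$ for $k'\ne k$. Indeed, a copy would take consecutive triples to consecutive triples, and those of $G_k$ form a $k$-cycle under the relation of sharing two vertices.

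Put $Z=\prod_{n<\omega}\{0,\dots,n\}$.

\begin{defn}
A member of $\KK_S$ consists of disjoint finite sets $W,L,X$, linear orders on $W$ and on $X$, and the following data:
\begin{enumerate}
\item a tree on $L$, called the \emph{main tree}, some of whose nodes are \emph{marked};
\item for each marked node $\alpha$, a tree $X_\alpha$ on $X$, unrelated to the order of $X$;
\item a \emph{label} $z_w\in Z$ for each $w\in W$;
\item a set of \emph{edges} $(w,\nu_1,\nu_2,\nu_3)$, where $w\in W$ and $\nu_1\prec\nu_2\prec\nu_3$ are unmarked nodes of the main tree, together with a \emph{color} $c\in2^\omega$ for each edge;
\item an arbitrary set $\Psi$ of \emph{sites}. A site is a triple $(e,\alpha,\mu)$, where $e=(w,\nu_1,\nu_2,\nu_3)$ is an edge, $\alpha\prec\nu_1$ is marked, and $\mu$ is a node of $X_\alpha$.
\end{enumerate}
We impose one constraint:
\begin{itemize}
\item[$(*)$] If the edges at $w$ contain a copy of $G_{n,j}$ along a $\prec$-chain, then $n\in S$, $z_w(n)=j$, and $c(n)$ is not constant on the edges of that copy.
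\end{itemize}
\end{defn}

A \emph{cell} is a tuple $(w,x,x',a_0,\dots,a_4)$ that names a site. This means that $a_0,\dots,a_4$ is a comb with nodes $\alpha,\nu_1,\nu_2,\nu_3$ as in Item 5, and that $x$ is to the left of $x'$ in $X_\alpha$, where they split at $\mu$. The cell is \emph{increasing} if $x<x'$ in the order of $X$.

We regard members of $\KK_S$ as relational structures on $W\cup L\cup X$, naming nodes by pairs and chains by combs. There are symbols for the three sets, the orders, the trees, the marks, the edges, $\Psi$, and the conditions $z_w(n)=j$ and $c(n)=1$. So $\Psi$ is an $8$-ary relation holding only of cells, and every other symbol has arity at most $5$. Let $\LL_k$ be the finite sublanguage that mentions labels and colors only at coordinates $n<k$.

\begin{obs}\label{relabel}
We may change the labels and colors of $B\in\KK_S$ arbitrarily at all coordinates $n$ for which $B$ contains no copy of any $G_{n,j}$. These include all $n\ge|B|$.
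\end{obs}

\begin{lemma}\label{generic}
There is a complete theory $T_S$ with quantifier elimination such that every $\aleph_0$-saturated $\M\models T_S$ has age $\KK_S$. For $A\subseteq B\in\KK_S$, each embedding $A\to\M$ extends to $B$.
\end{lemma}
\begin{proof}
The class is hereditary. Suppose that $B_1\cap B_2=A$. Two finite trees extending a non-empty tree arise from it by grafting subtrees at new nodes, on its arcs or above its root. Perform both graftings, on each arc putting the nodes of the first tree above those of the second. If the common tree is empty, join the two under a new root. In either case, no new nodes are identified.

Amalgamate the main trees in this way, and likewise the trees $X_\alpha$ for $\alpha$ in $A$. Extend the other trees $X_\alpha$ arbitrarily, amalgamate the orders, and add no marks, edges, or members of $\Psi$. In a copy of $G_k$ at $w$, any two nodes lie together with $w$ in an edge. So the copy lies within $B_1$ or within $B_2$, and $(*)$ holds. Thus $\KK_S$ has disjoint amalgamation.

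Let $T_S$ be the theory of the \fraisse limit of the countable subclass in which labels and colors are eventually zero. Let $\phi(\bar x,y)$ be quantifier-free in $\LL_k$, where $k>|\bar x|$. Suppose that $\phi(\bar a,b)$ holds and that $\bar a'$ has the same quantifier-free $\LL_k$-type as $\bar a$. By Observation \ref{relabel}, we can change $\bar ab$ at coordinates $n\ge k$ so that $\bar a$ becomes a copy of $\bar a'$. Hence $\exists y\,\phi(\bar a',y)$ holds. As $\LL_k$ is finite, this proves quantifier elimination.

The same observation shows that the diagram of each $B\in\KK_S$ is finitely satisfiable. Conversely, $\KK_S$ is defined by universal axioms. The remaining assertions follow by saturation.
\end{proof}

From now on, $\M$ is an $\aleph_0$-saturated model of $T_S$. The next lemma reduces the whole theory to one relation.

\begin{lemma}\label{six}
Every $6$-ary relation on a finite set is a pullback of $\Psi$ along increasing cells, in a member of $\KK_S$ with no copy of any $G_k$. Consequently, $T_S\cleq T$ if and only if $T$ codes $\Psi^\M$.
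\end{lemma}
\begin{proof}
Let $W=\{w_i:i<n\}$, and let the main tree be a comb
\[
a^0_0<\dots<a^0_{n-1}<a^1_0<\dots<a^3_{n-1}<b.
\]
Mark the nodes $a^0_i\wedge b$. Let $X=\{x_0<\dots<x_n\}$, and let each $X_\alpha$ be the comb in this order. Take all $(w,a^1_i\wedge b,a^2_j\wedge b,a^3_k\wedge b)$ as edges. The edges at each $w$ are tripartite, so they contain no $G_k$. The cells
\[
(w_{i_0},x_{i_1},x_n,a^0_{i_2},a^1_{i_3},a^2_{i_4},a^3_{i_5},b)
\]
name distinct sites, so $\Psi$ may be prescribed on them at will. A theory that codes $\Psi^\M$ therefore codes all the other basic relations of $\M$, and we conclude by quantifier elimination.
\end{proof}

For $B\in\KK_S$ and $\sigma\in2^k$, let $B_\sigma$ result from deleting the edges whose color does not begin with $\sigma$, along with the sites over them. By $(*)$, the structure $B_\sigma$ contains no $G_{n,j}$ with $n<k$.

\begin{cor}\label{mono}
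If $S\subseteq^*S'$, then $T_S\cleq T_{S'}$.
\end{cor}
\begin{proof}
Choose $k$ with $S\setminus k\subseteq S'$. For every $B\in\KK_S$, we have $B_\sigma\in\KK_{S'}$ for all $\sigma\in2^k$, and $\Psi^B=\bigcup_{\sigma}\Psi^{B_\sigma}$. Since $k$ does not depend on $B$, the theory $T_{S'}$ codes $\Psi^\M$.
\end{proof}

\subsection{The Ramsey property}\label{ramsey}

For linearly ordered structures, $C\to(B)_t$ means the following. For each $t$-coloring of the finite subsets of $C$, there is an embedding $B\to C$ under which isomorphic substructures of $B$ receive the same color. We order members of $\KK_S$ by $W<L<X$.

\begin{fact}[Ne\v set\v ril--R\"odl \cite{NR}]\label{NR}
Let $D$ be a finite, linearly ordered structure in a finite relational language, and let $t<\omega$. There is a finite ordered $D'\to(D)_t$ with the following property. If any two distinct elements of a substructure of $D'$ occur together in a tuple of one of its relations other than the order, then this substructure embeds in $D$.
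\end{fact}

Let $U$ be a finite linear order. Order $\omega^U$ lexicographically, and let $\Delta(y,y')$ be the first place at which $y$ and $y'$ differ. We make $\omega^U$ a tree by replacing each infinite branching with a comb. That is, for $y<y'<y''$, we have $y|y'y''$ exactly when $\Delta(y,y')\le\Delta(y',y'')$. The node $y\wedge y'$ has a well-defined \emph{level} $\Delta(y,y')$.

Conversely, order the nodes of a finite tree so that each node precedes those of its left cone, which precede those of its right cone. This ordering is inherited by subtrees. Given an increasing map $\ell$ from the nodes to $U$ and a leaf $y$, let $y^\ell\in2^U$ have a $1$ exactly at the places $\ell\nu$ for which $y$ is in the right cone of $\nu$. Then $y\mapsto y^\ell$ is an embedding of trees that sends $\nu$ to a node of level $\ell\nu$.

The \emph{shape} of a tuple from $I\times\omega^U$ records its $I$-coordinates and, among entries with the same $I$-coordinate, equality, order and $\Delta$. We need a simple case of the existence of tree indiscernibles (see \cite{KKS}).

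\begin{lemma}\label{lex}
For finite $I,U$ and $r,t<\omega$, all large $N$ have the following property. For every $t$-coloring of the tuples of length at most $r$ from $I\times N^U$, there is a shape-preserving $\eta:I\times2^U\to I\times N^U$ such that the color of $\eta\bar y$ depends only on the shape of $\bar y$.
\end{lemma}
\begin{proof}
By Ramsey's theorem, there is a large $H\subseteq N$ over which the color of a tuple depends only on its $I$-coordinates and the order type of its array of numerical entries. Order the triples $(i,u,y{\restriction}_{\le u})$, for $y\in2^U$, lexicographically, and embed them in $H$. Let the entry of $\eta(i,y)$ at $u$ be the image of this triple. The shape of $\bar y$ then determines the order type of the array.
\end{proof}

\begin{prop}\label{RP}
For $B\in\KK_S$ and $t<\omega$, there is $C\in\KK_S$ with $C\to(B)_t$.
\end{prop}
\begin{proof}
By compactness, it is enough to find an infinite such $C$ with age contained in $\KK_S$. We shall make all the structure on its nodes depend only on their levels.

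A \emph{frame} consists of finite linear orders $W,V,U$ with the following data: labels on $W$; marked elements of $V$; colored edges $(w,v_1,v_2,v_3)$, with $v_1<v_2<v_3$ unmarked, satisfying $(*)$ with $<$ in place of $\prec$; and a set $\Psi$ of triples $(e,v,u)$, with $e$ an edge, $v$ marked, and $u\in U$.

Each $A\subseteq B$ has a frame $A^\flat$, which is a substructure of $B^\flat$. Its $V$ is the set of nodes of the main tree, and its $U$ is the disjoint union of the sets of nodes of the trees $X_\alpha$, ordered first by $\alpha$. We treat each label and color occurring in $B$ as one relation symbol. The axioms for frames, including $(*)$, concern only substructures of the kind mentioned in Fact \ref{NR}. So that fact produces frames from frames.

\emph{Construction.} Put $t'=t^{2^{|B|}}$. Choose a frame $D_1=(W_1,V_1,U)$ with $D_1\to(B^\flat)_{t'}$, and let $I$ be its set of marked elements. Take $N$ large in terms of $D_1$, $B$ and $t$. Let $X_1=X^B\times(N^U)^I$, ordered first by the first coordinate, and define $g_1:I\times X_1\to N^U$ by $g_1(v,(x,\gamma))=\gamma(v)$.

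View $(D_1,X_1,g_1)$ as a structure on $W_1\cup V_1\cup X_1$, with one relation for each $\Psi(\cdot,\cdot,u)$ and one for each fiber of $g_1$. Fact \ref{NR} gives
\[
(D_2,X_2,g_2)\to(D_1,X_1,g_1)_{t'},
\]
where $D_2=(W_2,V_2,U)$ is a frame and $g_2$ is a partial function. Extend $g_2$ to all pairs $(v,x)$ with $v$ marked.

Let $C$ have $W=W_2$, $X=X_2$ and main tree $\omega^{V_2}$. A node is marked if its level $v$ is. Its tree on $X_2$ is then pulled back along $g_2(v,\cdot)$, with ties broken by one extra last coordinate. A $\prec$-chain forms an edge with $w$ if its levels do in $D_2$, and it gets the same color. A site is in $\Psi$ if its levels are in $\Psi^{D_2}$. A copy of $G_k$ in $C$ has strictly increasing levels, so it projects to a copy in $D_2$. Hence $C$ satisfies $(*)$.

\emph{Verification.} Let $\chi$ be a $t$-coloring of the finite subsets of $C$. Only sets of size at most $|B|$ will matter. We simplify $\chi$ in four steps.

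First, apply Lemma \ref{lex} to the main tree, coloring $\bar a$ by the function $Y\mapsto\chi(Y\cup\bar a)$ on subsets of $W_2\cup X_2$. We get $\eta:2^{V_2}\to\omega^{V_2}$ such that $\chi(Y\cup\eta\bar a)$ depends only on $Y$ and the shape of $\bar a$.

Second, for $J\subseteq V_2$, let $\chi_2(Y\cup J)$ be the function
\[
A\longmapsto\chi\big(Y\cup\{\eta a^\ell:a\in L^A\}\big),
\]
where $A\subseteq B$ has $|J|$ nodes in its main tree and $\ell$ maps them increasingly onto $J$. Give it the value $0$ on other $A$. Pass to a copy of $(D_1,X_1,g_1)$ on which $\chi_2$ depends only on isomorphism types. There, $\chi_2(W'\cup J\cup X')$ is determined by $W'$, $J$, $|X'|$ and the tuple
\[
\big((v,g_1(v,x)):v\in J\cap I,\ x\in X'\big).
\]

Third, color each such tuple by the resulting partial function of $(W',J,|X'|)$. The number of colors and the length of the tuples are bounded independently of $N$. So Lemma \ref{lex} gives maps $\eta_v:2^U\to N^U$, for $v\in I$, on whose images only the shape of the tuple matters.

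Fourth, each embedding $\ell:B^\flat\to D_1$ yields an embedding $f_\ell:B\to C$, given by
\[
w\mapsto\ell w,\qquad a\mapsto\eta a^\ell,\qquad x\mapsto(x,\gamma_x).
\]
Here $\gamma_x(\ell\alpha)=\eta_{\ell\alpha}(x^\ell)$, with $x^\ell$ computed in $X_\alpha$, and the other values of $\gamma_x$ are arbitrary. By the first three steps, $\chi(f_\ell A)$ depends only on the isomorphism type of $A$ and the set $\ell A^\flat$. Color each subset of $D_1$ by the resulting function of the isomorphism type, extended by $0$. Since $D_1\to(B^\flat)_{t'}$, some $f_\ell$ is as required.
\end{proof}

We use the Ramsey property in the following standard form (compare \cite{Scow,BPT}).

\begin{cor}\label{pattern}
Let $W_0\subset\M$ be finite, and let $\chi$ be a finite coloring of $\M^r$. There is a coloring $\chi^*$ of $\M^r$, depending only on types over $W_0$, such that each finite $B$ with $W_0\subseteq B\subset\M$ has an embedding $f:B\to\M$ over $W_0$ with $\chi(f\bar b)=\chi^*(\bar b)$ for all $\bar b\in B^r$.
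\end{cor}
\begin{proof}
Given $B$, take $C\to(B)_t$ with $t$ large. For each copy $\bar w$ of $W_0$ in $C$, fix an embedding $e_{\bar w}:C\to\M$ that takes $\bar w$ to $W_0$. Color a set of size at most $|B|$ by the list of values $\chi(e_{\bar w}\bar b)$, indexed by the positions of $\bar w$ and $\bar b$ in it. If $f:B\to C$ is the resulting embedding, then $f_B=e_{fW_0}f$ fixes $W_0$, and $\chi(f_B\bar b)$ depends only on the type of $\bar b$ over $W_0$. Let $\chi^*$ be the limit of the colorings $\chi f_B$ along a cofinal ultrafilter on the finite subsets of $\M$.
\end{proof}

\subsection{Primality}\label{primality}

\begin{prop}\label{prime}
If $T_S\cleq\bigsqcup\mathcal S$, then $T_S\cleq T$ for some $T\in\mathcal S$.
\end{prop}
\begin{proof}
Write $\Psi^\M$ as a Boolean combination of a finite family of relations, closed under complement, each coded by a member of $\mathcal S$. By Corollary \ref{pattern}, we may assume that each of them is a union of types.

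The type of an increasing cell is determined by its label $z$, its color $c$, and whether it lies in $\Psi$. So for each $(z,c)$, some member $R_{z,c}$ of the family agrees with $\Psi$ on the increasing cells with this label and color. For each $z$, the map $c\mapsto R_{z,c}$ is constant on a set that is dense in a basic open subset of $2^\omega$. There are only countably many choices for the constant value and the open set. By the Baire category theorem in $Z$, we obtain a relation $R$, a number $k$, and basic open sets $O\subseteq Z$ and $O'\subseteq2^\omega$ fixing the first $k$ coordinates, such that
\[
\text{for densely many $z\in O$, the set $\{c:R_{z,c}=R\}$ is dense in $O'$.}
\]

Suppose that $B\in\KK_S$ contains no $G_{n,j}$ with $n<k$. By Observation \ref{relabel}, we can change first its labels and then its colors so that every edge has $R_{z,c}=R$. Embedding the result in $\M$, we see that a pullback of $R$ agrees with $\Psi^B$ on the increasing cells of $B$.

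Let $T\in\mathcal S$ code $R$. By the last paragraph and Lemma \ref{six}, $T$ codes every relation of arity at most $6$. In particular, it codes the set of cells, the order of $X$, and the first $k$ coordinates of the colors. Given any $B\in\KK_S$, apply the last paragraph to each $B_\sigma$, for $\sigma\in2^k$, and to each $B_\sigma$ with the order of $X$ reversed. This expresses $\Psi^B$ as a fixed Boolean combination of the relations just listed and $2^{k+1}$ pullbacks of $R$. So $T$ codes $\Psi^\M$, and $T_S\cleq T$.
\end{proof}

\subsection{Rigidity of pictures}\label{rigidity}

\begin{prop}\label{rigid}
Let $\N\models T_{S'}$, and let $F:\M\to\N^m$ code $\Psi^\M$ via a quantifier-free formula $\theta$ with $d$ atomic subformulas. Let $W_0\subset W^\M$ consist of $d+1$ elements, all with label $z$. Then for all but finitely many $n\in S$, we have $n\in S'$, and some coordinate $\tilde w$ of $F(W_0)$ satisfies $z_{\tilde w}(n)=z(n)$.
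\end{prop}

We fix these data for the whole subsection. Choose $k$ with $\theta\in\LL_k$. By Corollary \ref{pattern} and compactness, we may extend $\N$ and change $F$ outside $W_0$ so that the quantifier-free $\LL_k$-type of $F(W_0\bar b)$ depends only on the type of $\bar b$ over $W_0$. A cell has seven entries outside $W$, and the other symbols have arity at most $5$. Therefore:
\begin{itemize}
\item[(I)] A quantifier-free statement about $F(W_0\bar b)$ in $\LL_k\setminus\{\Psi\}$ depends only on the $\Psi$-free quantifier-free type of $\bar b$ over $W_0$.
\end{itemize}
We repeatedly use one elementary property of trees.

\begin{obs}\label{three}
Let $s_{-1},s_0,s_1,t$ be leaves such that the nodes $s_i\wedge t$ move strictly monotonically along the branch of $t$. Then $s_0\wedge t$ is the lower of $s_0\wedge s_{-1}$ and $s_0\wedge s_1$. In particular, it is the same for all such $t$.
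\end{obs}

\begin{lemma}\label{key}
For each $c\in2^\omega$, there are a coordinate $\tilde w$ of $F(W_0)$ and a coordinate function $g$ of $F$ with the following properties.
\begin{enumerate}
\item The formula $h(a\wedge b)=g(a)\wedge g(b)$ defines a function on the unmarked nodes of the main tree of $\M$.
\item If $(w,\nu_1,\nu_2,\nu_3)$ is an edge of color $c$ for every $w\in W_0$, then $(\tilde w,h\nu_1,h\nu_2,h\nu_3)$ is an edge of $\N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P$ be the set of $\bar y=(x,x',a_0,\dots,a_4)$ such that $(w,\bar y)$ is an increasing cell of color $c$ for every $w\in W_0$. The type of $\bar y\in P$ over $W_0$ is determined by the $d+1$ bits $\Psi(w,\bar y)$, and all values of these bits occur. The type over $W_0$ of any six specified entries is constant on $P$.

\medskip\noindent\emph{Step 1: Finding an atom that uses every entry.}
Let $\rho$ be an atomic subformula of $\theta$, and let $w\in W_0$. Suppose that $\rho(Fw,F\bar y)$ is not constant on $P$. Then $\rho$ mentions all seven entries of $\bar y$, so it is an instance of $\Psi$. By (I), its arguments form a cell for every $\bar y\in P$. Let $\Phi_{\rho,w}(\bar y)$ be the site they name.

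The truth values of these non-constant atoms determine $d+1$ independent bits, so there are at least $d+1$ distinct functions $\Phi_{\rho,w}$. Hence there are $\rho,w,w'$ for which $\Phi_{\rho,w}$ and $\Phi_{\rho,w'}$ are defined and different. This $\rho$ mentions $w$ as well. So its eight arguments
\[
(\tilde w,\tilde x,\tilde x',\tilde a_0,\dots,\tilde a_4)
\]
are coordinate functions of $F$ applied to the eight entries of $(w,\bar y)$, in some order, with each entry used once.

If $\bar y,\bar y'\in P$ name different sites with $w$, then $\Phi_{\rho,w}(\bar y)\ne\Phi_{\rho,w}(\bar y')$. To see this, re-embed $W_0\bar y\bar y'$ over $W_0$, changing only the bits, so that $\rho$ is true at one tuple and false at the other. By (I), this does not affect whether the two sites of $\N$ coincide. The same holds for $w'$. We refer to this property as \emph{injectivity}.

\medskip\noindent\emph{Step 2: Sliding the entries.}
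Give each entry $y$ of $\bar y\in P$ a \emph{mate}. The mate of $a_0,\dots,a_3$ is $a_4$, the mate of $a_4$ is $a_3$, and $x,x'$ are each other's mates. A \emph{slide} of $y$ is a triple $y_{-1},y_0=y,y_1$ obtained as follows. In the main tree or in $X_{a_0\wedge a_1}$, as appropriate, attach $y_{-1}$ and $y_1$ to the branch of the mate, on the same side as $y$, just above and just below the node at which $y$ leaves it. A new node of the main tree copies the mark and the tree on $X$ of the old node, and it may replace the old node in any edge. New elements of $X$ are placed next to $y$ in the order of $X$, with $y_{-1}<y_0<y_1$.

The edges remain tripartite, so slides exist in $\M$. Substituting the $y_i$ for $y$ gives three members of $P$ that name different sites. The pairs $(y_{-1},y_0)$ and $(y_0,y_1)$ have the same $\Psi$-free type over $W_0$ and the other entries. If $\{y,y'\}$ is neither $\{x,x'\}$ nor $\{a_3,a_4\}$, then slides of $y$ and $y'$ take place at different nodes. They can then be built together, so that the slide of $y$ is still a slide after $y'$ is replaced by $y_1'$.

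Consider either of the pairs $\{\tilde x,\tilde x'\}$ and $\{\tilde a_3,\tilde a_4\}$. Changing one member of the pair changes no part of the site except possibly the node at which the pair splits. Write the pair as $\{f(y),t\}$, with $y$ an entry of $\bar y$. Along a slide of $y$, the nodes $f(y_i)\wedge t$ are distinct by injectivity, hence strictly monotone by (I). So Observation \ref{three} applies.

If $t$ came from $w$, it would give $\Phi_{\rho,w}=\Phi_{\rho,w'}$. Thus $t$ comes from another entry $y'$. If the slides of $y$ and $y'$ could be built together, it would show that replacing $y'$ by $y_1'$ leaves the site unchanged, contrary to injectivity. We conclude that the two pairs come from $\{x,x'\}$ and $\{a_3,a_4\}$, in some order.

\medskip\noindent\emph{Step 3: Locating the marked node.}
Let $\{e(x),e'(x')\}$ be the pair that comes from $\{x,x'\}$. It is evaluated in a tree $Y$, which is either the main tree of $\N$ or $X_{\tilde\alpha}$, where $\tilde\alpha=\tilde a_0\wedge\tilde a_4$. We claim:
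\begin{itemize}
\item[(II)] The relations of $Y$ among values of $e$ and $e'$ do not depend only on the order type of the arguments in $X$.
\end{itemize}
Suppose they did. Take slides of $x$ and of $x'$, so that $x_{-1}<x_0<x_1<x'<x_1'$. The nodes $e(x_i)\wedge e'(x')$ are strictly monotone, and then so are the nodes $e(x_i)\wedge e'(x_1')$. By Observation \ref{three}, $e(x)\wedge e'(x')=e(x)\wedge e'(x_1')$, contrary to injectivity.

Over a set of parameters with no marked node, the type of a tuple from $X$ is determined by its order type, provided the parameters lie outside $X$. So by (I) and (II), $Y$ is not the main tree. Therefore $Y=X_{\tilde\alpha}$ and
\[
\{\tilde a_3,\tilde a_4\}=\{f_3(a_3),g(a_4)\}
\]
for some coordinate functions $f_3$ and $g$. Now $\tilde\alpha=\tilde a_0\wedge g(a_4)$, and the same reasoning shows that $\tilde a_0$ does not come from $w$, $a_1$ or $a_2$. So $\tilde a_0=f_0(a_0)$ for some coordinate function $f_0$.

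Moreover, there is a leaf $b$ with
\begin{equation}\label{moves}
f_0(a_0)\wedge g(b)\ne f_0(a_0)\wedge g(a_4).
\end{equation}
Indeed, if $\bar x$ and $\bar x'$ are tuples from $X$ of the same order type, there is $b$ such that $a_0a_4\bar x$ and $a_0b\bar x'$ have the same type over $W_0$. If $f_0(a_0)\wedge g(b)$ were always $\tilde\alpha$, then (I) would contradict (II).

\medskip\noindent\emph{Step 4: The function $h$.}
In the rest of the proof, $\nu$ and $\nu'$ denote unmarked nodes. For $a<b$ with $a\wedge b$ unmarked, put $\delta(a,b)=f_3(a)\wedge g(b)$. The slides of $a_3$ and $a_4$, together with (I), show:
\begin{itemize}
\item[(III)] If one of $a,b$ is fixed and $a\wedge b$ moves down its branch through unmarked nodes, then $\delta(a,b)$ moves strictly monotonically.
\end{itemize}
Let $a$ be in the left cone of $\nu$, and let $b\neq b'$ be in its right cone. Choose leaves that leave the branch of $b$ to the left at unmarked nodes, one above $\nu$ and one between $\nu$ and $b\wedge b'$. By (III) and Observation \ref{three}, $\delta(a,b)=\delta(a,b')$. The symmetric argument varies $a$. So $\delta(a,b)=h(a\wedge b)$ for a function $h$. As the tree is binary, $f_3$ maps the left cone of $\nu$ into one cone $h^-\nu$ of $h\nu$, and $g$ maps the right cone of $\nu$ into the other cone $h^+\nu$.

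Suppose that $\nu\prec\nu'$. Then $h\nu$ and $h\nu'$ are distinct nodes on the branch of $g(b)$, for any $b$ in the right cone of $\nu'$. If $h\nu'$ is above $h\nu$ for one such pair, then by (I) it is for all. In that case, take $a<b<b'$ in the right cone of $\nu$, with $a\wedge b$ and $a\wedge b'$ distinct and unmarked. Both $g(b)$ and $g(b')$ lie below $h\nu$, while $f_3(a)$ does not. So $\delta(a,b)=\delta(a,b')$, contrary to (III). Hence $h\nu'$ lies in $h^+\nu$. Symmetrically, if $\nu'$ is in the left cone of $\nu$, then $h\nu'$ lies in $h^-\nu$.

Call a coordinate function \emph{aligned} if it maps the left and right cones of every $\nu$ into $h^-\nu$ and $h^+\nu$, respectively. A leaf in a cone of $\nu$ lies in the left cone of some unmarked node within that cone, and in the right cone of another. So either half of this condition implies the other, and $f_3$ and $g$ are aligned. This proves Item 1. Also, by (I), a coordinate function $f$ is aligned as soon as $f(a)\in h^+\nu$ for a single $\nu$ and a single $a$ in its right cone.

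\medskip\noindent\emph{Step 5: The remaining arguments.}
By \eqref{moves}, $f_0(a_0)$ belongs to every cone that contains both $g(b)$ and $g(a_4)$. Taking $\nu$ with $a_0,a_4,b$ in its right cone, we see that $f_0$ is aligned.

Now let $\nu$ be arbitrary, and take $\bar y\in P$ with its five leaves in the right cone of $\nu$. Then $\tilde a_0$ and $\tilde a_4$ lie in $h^+\nu$. Cones are convex, so $\tilde a_1$ and $\tilde a_2$ lie there too. No leaf belongs to all the cones $h^+\nu$, so neither $\tilde a_1$ nor $\tilde a_2$ comes from $w$. Thus $\tilde w$ is a coordinate of $F(w)$, and $\{\tilde a_1,\tilde a_2\}=\{f_1(a_1),f_2(a_2)\}$ with $f_1$ and $f_2$ aligned.

For any $\bar y\in P$ with unmarked nodes $\nu_1,\nu_2,\nu_3$, it follows that $f_i(a_i)\wedge\tilde a_4=h\nu_i$ for $i=1,2$, and that $\tilde a_3\wedge\tilde a_4=h\nu_3$. These three nodes descend in this order by Step 4. So the edge of the site $\Phi_{\rho,w}(\bar y)$ is $(\tilde w,h\nu_1,h\nu_2,h\nu_3)$. Every triple as in Item 2 comes from some member of $P$, which completes the proof.
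\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
There are finitely many pairs $(\tilde w,g)$. So one pair satisfies Lemma \ref{key} for all $c$ in a somewhere dense set $Q\subseteq2^\omega$. For all large $n$, there are $c,c'\in Q$ with $c(n)\ne c'(n)$. Suppose that such an $n$ is in $S$.

Take a chain of unmarked nodes on which the edges at each $w\in W_0$ form exactly $G_{n,z(n)}$. Give one hyperedge the color $c'$ and the others the color $c$, in the same way for every $w$. This structure satisfies $(*)$, so it occurs in $\M$ over $W_0$. Its image under $h$ is a copy of $G_{n,z(n)}$ at $\tilde w$. By $(*)$ in $\N$, we have $n\in S'$ and $z_{\tilde w}(n)=z(n)$.
\end{proof}

\subsection{Conclusion of the proof}\label{finish}

Item 1 of Theorem \ref{main} follows from Proposition \ref{prime}, since $\up T_S$ has a least member and contains no stable theory. Item 2 follows from Corollary \ref{mono} and Proposition \ref{rigid}.

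For Item 3, suppose that $S$ is infinite and that $T_S\cleq T\cleq T_\omega$, with $T$ $\aleph_0$-categorical. Let $F$ code $\Psi^\M$ via $\phi$ in a strongly $\aleph_0$-homogeneous model $\M'\models T$. Let $H$ code $\phi^{\M'}$ by $m$-tuples from a model of $T_\omega$, via a quantifier-free formula $\theta$ with $d$ atomic subformulas.

For each $j<\omega$, choose a tuple $\bar w_j$ of $d+1$ distinct elements of $W^\M$, each with the label $n\mapsto\min(j,n)$. By $\aleph_0$-categoricity, the tuples $F\bar w_j$ have the same type for all $j$ in some set $J$ of size $m(d+1)+1$. Choose automorphisms $\pi_j$ of $\M'$ that take them all to one tuple $\bar e$.

Each $H\pi_jF$ codes $\Psi^\M$ via $\theta$ and takes $\bar w_j$ to $H\bar e$. Apply Proposition \ref{rigid} to each of these pictures, and take $n\in S$ sufficiently large. Then every $j\in J$ equals $z_{\tilde w}(n)$ for some coordinate $\tilde w$ of $H\bar e$. But $H\bar e$ has only $m(d+1)$ coordinates. This contradiction completes the proof of Theorem \ref{main}. \qed

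\section{Case studies}\label{S4}

We now return to \fraisse classes in finite languages. We first show that Corollary \ref{complete} has no analogue at $\omega_1$ among the Ramsey-expandable ones. We then examine the converse implication in the theorem of \cite{GH}.

\subsection{Ramsey-expandable classes}

Call $\KK$ \emph{Ramsey-expandable} if its generic model is a reduct of the generic model of a Ramsey class in a finite relational language.

\begin{thm}\label{expandable}
Let $\C$ be a prime filter class that is a union of classes $\C_\KK$ with $\KK$ Ramsey-expandable. If $\C$ is countably complete, then $\C=\C_\KK$ for one such $\KK$, and so $\C$ is irreducible.
\end{thm}
\begin{proof}
Consider triples $(\A,p,q)$, where $\A$ is the generic model of a Ramsey class and $p,q$ are distinct $r$-types, viewed as subsets of $A^r$. Say that $T$ \emph{separates} the triple if it codes a relation that contains $p$ and is disjoint from $q$. Let $\Sigma(T)$ be the set of isomorphism types of structures $(B,p\cap B^r,q\cap B^r)$, where $T$ separates $(\A,p,q)$ and $B\subset A$ is finite. This is a subset of a fixed countable set, and it increases with $T$.

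We claim that $\Sigma(T_\KK)\subseteq\Sigma(T_{\KK'})$ implies $T_\KK\cleq T_{\KK'}$ whenever $\KK$ is Ramsey-expandable. A picture of the generic model of a Ramsey class can be made indiscernible \cite{Scow}. So by quantifier elimination, if $T_{\KK'}$ separates a triple, it does so via a single literal. For each $r$, there are only finitely many literals once unused coordinates are discarded.

Let $\A$ be a Ramsey expansion of the generic model of $\KK$, let $R$ be a basic relation of $\KK$, and let $p,q$ be types of $\A$ inside and outside $R$. Then $T_\KK$ separates $(\A,p,q)$. So on each finite subset of $A$, one of our finitely many literals separates $p$ from $q$. By compactness, $T_{\KK'}$ codes a separating relation $R_{p,q}$. Since $R=\bigcup_p\bigcap_qR_{p,q}$, the claim follows.

Thus there is no strictly descending $\omega_1$-chain of generic theories of Ramsey-expandable classes. If none of those in $\C$ were least, the filter property and countable completeness would produce such a chain.
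\end{proof}

\subsection{An indecomposable class that is not prime}

We recall the definition from \cite{GH}, in which all classes are algebraically trivial. Let $\A$ and $\A_i$ be the generic models of $\KK$ and $\KK_i$, and give $\prod_{i<n}\A_i$ the relations pulled back from the factors. The list $(\KK_i)_{i<n}$ is a \emph{factorization} of $\KK$ if there is an injection $u:\A\to\prod_i\A_i$ such that two tuples have the same type if and only if their images do. The class $\KK$ is \emph{indecomposable} if every factorization has a member with $T_\KK\cleq T_{\KK_i}$.

In a tree, call $a<a'<b<b'$ \emph{balanced} if some node has $a,a'$ in its left cone and $b,b'$ in its right cone. Given a graph $e$ on the leaves, with values in $\mathbb Z/2$, call such a quadruple \emph{odd} if
\[
e(a,b)+e(a,b')+e(a',b)+e(a',b')=1.
\]
Let $\mathbf P$ be the class of finite trees equipped with the set of odd quadruples of some graph. The graph itself is not part of the structure.

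\begin{prop}\label{converse}
$\mathbf P$ is an indecomposable, algebraically trivial \fraisse class, and $\C_{\mathbf P}$ is not prime.
\end{prop}
\begin{proof}
Two graphs have the same odd quadruples exactly when, between the two cones of each node, they differ by a function of the form $s(a)+s'(b)$. Such a difference extends to any larger tree. So in an amalgamation problem, we may choose representing graphs that agree on the common part. Amalgamating the trees and the graphs gives disjoint amalgamation for $\mathbf P$.

Let $T_{\rm tree}$ and $T_{\rm graph}$ be the generic theories of trees and of graphs. Clearly $T_{\mathbf P}\cleq T_{\rm tree}\sqcup T_{\rm graph}$. Let $R$ be a union of $4$-types of $T_{\mathbf P}$ that contains exactly one of the two balanced types. We claim that any $T$ coding $R$ lies above both $T_{\rm graph}$ and $T_{\rm tree}$.

Fixing $a'$ and $b'$, we can prescribe the parity of $(a,a',b,b')$ arbitrarily. So $T$ codes all binary relations. Next, choose $\epsilon\in\mathbb Z/2$ so that $R$ distinguishes balanced quadruples of parity $\epsilon$ from quadruples of shape $((aa')b)b'$. Given a tree, split each leaf $a$ into two adjacent leaves $a^0<a^1$, and put $e(a^i,b^j)=\epsilon ij$. For $a<b<c$, the quadruple $(a^0,a^1,b^0,c^1)$ is balanced of parity $\epsilon$ if $a|bc$, and it has shape $((a^0a^1)b^0)c^1$ otherwise. So $T$ codes the tree, which proves the claim.

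In particular, $T_{\mathbf P}$ is equivalent to $T_{\rm tree}\sqcup T_{\rm graph}$. The two summands are $\cleq$-incomparable by \cite[Theorem C]{MPT}, so $\C_{\mathbf P}$ is not prime.

Finally, let $u$ witness a factorization. Every instance in four variables of a basic relation of $\A_i$ pulls back to a union of types. One of these pullbacks separates the two balanced types. Otherwise, parity would be determined by equalities between coordinates of $u$, and the pure set would code all binary relations. By the claim, $T_{\mathbf P}\cleq T_{\KK_i}$ for some $i$.
\end{proof}

\section{Open questions}\label{S5}

Not every \fraisse class is Ramsey-expandable, by a recent example of Bodirsky, Hubi\v cka and Kone\v cn\'y \cite{BHK}. So Corollary \ref{complete} and Theorem \ref{expandable} leave one case undecided.

\begin{ques}
Suppose that a countably complete prime filter class is a union of classes $\C_\KK$, for arbitrary \fraisse classes $\KK$. Must it be complete?
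\end{ques}

Unlike Theorem \ref{main}, Proposition \ref{converse} depends on the exact definition of a factorization, which requires $u$ to preserve equality of types. A different definition might rescue this direction.

\begin{ques}
Let $\C_\KK\ne\TT$. Suppose that, for \fraisse classes $\KK_i$, the relation $T_\KK\cleq\bigsqcup_{i<n}T_{\KK_i}$ always implies $T_\KK\cleq T_{\KK_i}$ for some $i$. Is $\C_\KK$ prime?
\end{ques}

Finally, our examples need infinitely many relation symbols, but their arity is bounded.

\begin{ques}
Does every irreducible class have a least member that eliminates quantifiers in a relational language of bounded arity?
\end{ques}

\end{document}
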